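\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\be}{\overline e}

\title{Finite complete rewriting systems for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated 3-manifold group has a finite complete
rewriting system, which settles a problem left open by Hermiller and Shapiro in
1999. The essential case is that of closed graph manifolds with no fibred finite
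cover. We treat it by converting the cascade procedure for Higgins normal forms
into finitely many rewriting rules. The method also applies to graph manifolds of
higher dimension built from surfaces and tori, and to amalgamated products of two
finitely generated free groups over any finitely generated subgroup.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 20F10, 20E06, 57K30, 68Q42

\noindent Key words: Complete rewriting system, coset system, graph of groups,
Higgins normal form, graph manifold, 3-manifold group

\section{Introduction}\label{sec:intro}

A finite complete rewriting system solves the word problem of a group by means of
a fixed finite list of substitutions. In whatever order these are applied to a
word, the process stops, and the result depends only on the element that the word
represents. The class of groups with such a system is closed under free products,
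and Groves and Smith \cite{GS} showed that it is closed under extensions. Much
less is known about fundamental groups of graphs of groups.

Hermiller and Shapiro \cite{HS} raised the problem of whether every closed
3-manifold group belongs to this class. They dealt with the seven non-hyperbolic
geometries, with virtually fibred hyperbolic manifolds, and with a family of
manifolds glued from circle bundles. By later theorems of Agol \cite{Agol} and of
Przytycki and Wise \cite{PW}, a closed irreducible manifold with a hyperbolic
piece is virtually fibred, so that the extension theorem applies to it. This
leaves the closed graph manifolds, which need not be virtually fibred \cite{LW}.
The groups of the non-geometric ones are automatic
\cite[Theorem~12.4.7]{ECHLPT}, and Brittenham, Hermiller and Susse \cite{BHS}
proved that all closed 3-manifold groups are autostackable. Neither property is
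known to yield a finite complete system, and to our knowledge the problem has
remained open.

This article solves it, in Theorem~\ref{thm:3mfd}. The idea we start from is that
of Hermiller, Holt, Rees and Susse \cite{HHRS}. They equip each vertex group of a
graph of groups with a structure on the cosets of each adjacent edge group. They
then reach the normal form of Higgins \cite{Higgins} by a \emph{cascade}, in which
each syllable is replaced by its coset representative and the resulting element of
the edge group is passed to the left. In order to obtain automatic structures they
require these elements to remain short.

We perform the cascade by rewriting rules. No bound on the elements passed is then
needed, because termination can be proved by induction from the right hand end of
the word. A different difficulty appears. Edges of a maximal tree contribute no
letters to the normal form, and a rule, unlike an automaton, cannot remember where
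such an edge was crossed. We overcome this by absorbing the whole maximal tree
into a single vertex group. For a graph manifold we can arrange that this group is
(finitely generated free)-by-cyclic, whether or not the manifold itself virtually
fibres.

Several ingredients have precedents. Rewriting on cosets by rules applied to
prefixes is a standard computational tool; see \cite{Sims} and \cite{HoltHurt}.
Theorem~\ref{thm:hnn} is an analogue for finite systems of closure results for
autostackability in \cite{BHS} and \cite{HMP}. The system in
Proposition~\ref{prop:fba} is the usual one for an extension \cite{GS}. The
homomorphism in the proof of Theorem~\ref{thm:graphmfd} is in the spirit of the
theorem of Wang and Yu \cite{WY} that graph manifolds with boundary virtually
fibre. We claim no novelty for parts (i) and (iii) of Corollary~\ref{cor:free}.
We recall, but have not been able to check, recent work of Francoeur and Gray
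which obtains results of that kind, and which treats general graphs of free groups
after forming a free product with a free group.

Section~\ref{sec:basic} defines coset systems and proves the termination lemma
used later. Section~\ref{sec:gog} contains the two combination theorems,
Theorems~\ref{thm:hnn} and~\ref{thm:amalg}. In Section~\ref{sec:fba} we construct
coset systems in free and in free-by-abelian groups. Section~\ref{sec:3mfd}
applies these results to manifolds, and Section~\ref{sec:misc} to some graphs of
abelian groups.

\subsection{Statement of main results}

Coset systems are introduced in Definition~\ref{def:coset}, and our notation for
graphs of groups is fixed in Section~\ref{subsec:background}.

\medskip
\noindent\textbf{Theorem~\ref{thm:hnn}}
\emph{Let $\GG$ be a finite graph of groups with one vertex, whose vertex group
$G$ has a finite complete rewriting system $R$. If $(G,G_e)$ has a coset system
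over $R$ for every edge $e$, then $\pi_1(\GG)$ has a finite complete rewriting
system.}

\medskip
\noindent\textbf{Theorem~\ref{thm:amalg}}
\emph{Let $A$ have a finite complete rewriting system over which $(A,C)$ has a
coset system, and let $B$ be a group containing $C$. Suppose either that $|B:C|$
is finite, or that $B$ is free and both $B$ and $C$ are finitely generated. Then
$A*_CB$ has a finite complete rewriting system.}

\medskip
\noindent\textbf{Theorem~\ref{thm:graphmfd}}
\emph{Let $k\ge1$, and let $M$ be a connected manifold obtained from finitely many
pieces $\Sigma\times T^k$ by gluing some of their boundary tori in pairs. Suppose
that each $\Sigma$ is a compact connected orientable surface of positive genus
with nonempty boundary. Then $\pi_1(M)$ has a finite complete rewriting system.}

\medskip
\noindent\textbf{Theorem~\ref{thm:3mfd}}
\emph{Every finitely generated group that is the fundamental group of a
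3-manifold has a finite complete rewriting system.}

\section{Complete rewriting systems and coset systems}\label{sec:basic}

\subsection{Notation}

An \emph{alphabet} for a group $G$ is a finite set $X$ together with a map
$X\to G$ whose image generates $G$ as a monoid. The empty word is $\epsilon$, and
$[w]$ is the element of $G$ represented by $w\in X^*$. All cosets are right cosets
unless stated otherwise.

Given a total order on $X$, the \emph{shortlex order} compares words first by
length and then lexicographically. It is a well-order, and it is preserved by
concatenation on either side. We call a relation \emph{terminating} if it has no
infinite chain $w_1\to w_2\to\cdots$.

\subsection{The two kinds of system}

\begin{definition}\label{def:fcrs}
Let $X$ be an alphabet for $G$, and let $R$ be a finite set of \emph{rules}
$u\to v$, where $u,v\in X^*$, $u\ne\epsilon$ and $[u]=[v]$. An \emph{$R$-step}
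replaces a word $xuy$ by $xvy$, for some rule $u\to v$. A word is
\emph{irreducible} if it admits no $R$-step. We call $R$ a \emph{finite complete
rewriting system} for $G$ if
\begin{itemize}
\item[(i)] the relation of $R$-steps is terminating, and
\item[(ii)] distinct irreducible words represent distinct elements of $G$.
\end{itemize}
\end{definition}

Under these conditions every word reduces to the unique irreducible word that
represents the same element. So this agrees with the usual definition, as a finite
terminating confluent monoid presentation of $G$.

\begin{definition}\label{def:coset}
Let $R$ be a finite complete rewriting system for $G$ over $X$, and let $H\le G$.
Let $P$ be a finite set of \emph{prefix rules} $u\to v$, where $u,v\in X^*$,
$u\ne\epsilon$ and $H[u]=H[v]$. A \emph{$P$-step} replaces a word $uy$ by $vy$. A
word is \emph{$(R,P)$-irreducible} if it admits neither an $R$-step nor a
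$P$-step. We call $P$ a \emph{coset system for $(G,H)$ over $R$} if
\begin{itemize}
\item[(i)] the relation consisting of all $R$-steps and all $P$-steps is
terminating, and
\item[(ii)] distinct $(R,P)$-irreducible words represent distinct cosets of $H$.
\end{itemize}
\end{definition}

Both kinds of step preserve the coset of a word. Hence the $(R,P)$-irreducible
words represent a transversal for $H$ in $G$, and the only one of them that
represents an element of $H$ is $\epsilon$.

\subsection{Termination and basic closure properties}

The following lemma takes the place of the bounds imposed on the cascade in
\cite{HHRS}.

\begin{lemma}\label{lem:term}
Let $\Rightarrow_0,\dots,\Rightarrow_m$ be terminating relations on $X^*$. Define
a \emph{move at $i$} on a tuple of words $(w_0,\dots,w_m)$ to be an operation that
replaces $w_i$ by some $w_i'$ with $w_i\Rightarrow_iw_i'$, changes
$w_0,\dots,w_{i-1}$ arbitrarily, and fixes $w_{i+1},\dots,w_m$. Then there is no
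infinite sequence of moves.
\end{lemma}

\begin{proof}
Given such a sequence, let $i$ be the largest index at which infinitely many moves
occur. From some point on there are no moves at larger indices, so entry $i$ is
changed only by moves at $i$. These form an infinite chain for $\Rightarrow_i$.
\end{proof}

\begin{lemma}\label{lem:freeprod}
Let $R$ and $R'$ be finite complete rewriting systems for groups $A$ and $D$, over
disjoint alphabets $X$ and $X'$.
\begin{itemize}
\item[(i)] The set $\{x\to\epsilon: x\in X\}$ is a coset system for $(A,A)$ over
$R$.
\item[(ii)] The union $R\cup R'$ is a finite complete rewriting system for $A*D$.
\item[(iii)] If $P$ is a coset system for $(A,C)$ over $R$, then
$P\cup\{x'\to\epsilon:x'\in X'\}$ is a coset system for $(A*D,C*D)$ over
$R\cup R'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Deleting the first letter shortens a word, so an infinite sequence of steps
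contains infinitely many $R$-steps. If we retain the deleted letters, we obtain an
infinite sequence of $R$-steps, which is impossible. The only word that admits no
step is $\epsilon$.

(ii) and (iii) Divide a word into maximal nonempty blocks over $X$ or over $X'$.
No step increases the number of blocks. While that number is constant, each step
changes one block by a terminating relation; for the first block we use the
hypothesis on $P$, or part (i). This proves termination in both parts. Part (ii)
now follows from the normal form theorem for free products.

In (iii), let $w$ and $w'$ admit no step, and suppose that $[w']=h[w]$ with
$h\in C*D$. Each of $[w]$ and $[w']$ is either trivial or has its first syllable in
$A\setminus C$. So neither lies in $C*D$ unless it is trivial, and we may assume
that both are nontrivial. Write $h=h'c$, where $c\in C$ and $h'$ is trivial or ends
with a syllable in $D$. The first syllable of $c[w]$ lies in $A\setminus C$. If
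$h'\ne1$, then the first syllable of $h[w]$ is that of $h'$, and lies in $C\cup D$,
a contradiction. Hence $h=c$, and the first blocks of $w$ and $w'$ represent the
same coset of $C$. They are therefore equal, so $c=1$ and $w=w'$.
\end{proof}

We also use the following theorem of Groves and Smith.

\begin{theorem}[\cite{GS}]\label{thm:ext}
If $K$ is a normal subgroup of $G$, and both $K$ and $G/K$ have finite complete
rewriting systems, then so does $G$.
\end{theorem}

\section{Rewriting systems for graphs of groups}\label{sec:gog}

\subsection{Background on graphs of groups and Higgins normal forms}
\label{subsec:background}

We use the conventions of \cite{HHRS}; for the general theory see \cite{Serre}. A
graph of groups $\GG$ has a finite connected underlying graph. Each directed edge
$e$ has a terminal vertex $\tau(e)$ and a reverse $\be\ne e$. There is a group
$G_v$ for each vertex $v$. For each edge $e$ there is a subgroup
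$G_e\le G_{\tau(e)}$ and an isomorphism $\phi_e\colon G_e\to G_{\be}$, with
$\phi_{\be}=\phi_e^{-1}$.

Given a maximal tree $\TT$, the group $\pi_1(\GG)$ is generated by the vertex
groups and by letters $s_e$, subject to the relations
\[
s_{\be}=s_e^{-1},\qquad s_egs_e^{-1}=\phi_e(g)\quad(g\in G_e),\qquad
s_e=1\quad(e\in\TT).
\]
Let $N$ be the fundamental group of the restriction of $\GG$ to $\TT$. The vertex
groups embed in $N$. By the presentation, $\pi_1(\GG)$ is also the fundamental
group of a graph of groups with one vertex, whose vertex group is $N$ and whose
edge groups are the $G_e$ with $e\notin\TT$.

Suppose that $\GG$ has one vertex, with group $G$, and choose for each $e$ a
transversal for $G_e$ in $G$ that contains $1$. The normal form theorem
(\cite{Higgins}, or \cite[Chapter~IV.2]{LS}) states that every element of
$\pi_1(\GG)$ has a unique expression
\begin{equation}\label{eq:hnn}
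g_0\,s_{e_1}r_1\,s_{e_2}r_2\cdots s_{e_m}r_m,
\end{equation}
where $g_0\in G$, each $r_i$ lies in the transversal for $G_{e_i}$, and $r_i\ne1$
whenever $i<m$ and $e_{i+1}=\be_i$.

Similarly, choose transversals containing $1$ for $C$ in $A$ and in $B$. Then every
element of $A*_CB$ has a unique expression
\begin{equation}\label{eq:amalg}
a_0\,t_1r_1\,t_2r_2\cdots t_mr_m,
\end{equation}
where $a_0\in A$, the $t_i$ are nontrivial members of the transversal in $B$, the
$r_i$ are members of the transversal in $A$, and $r_i\ne1$ for $i<m$.

\subsection{Graphs of groups with one vertex}

\begin{theoremA}\label{thm:hnn}
Let $\GG$ be a finite graph of groups with one vertex, whose vertex group $G$ has
a finite complete rewriting system $R$. If $(G,G_e)$ has a coset system over $R$
for every edge $e$, then $\pi_1(\GG)$ has a finite complete rewriting system.
\end{theoremA}

\begin{proof}
Let $X$ be the alphabet of $R$, and let $P_e$ be the coset system for $(G,G_e)$.
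Adjoin the letters $s_e$ to $X$, and take the following finite set of rules.
\begin{itemize}
\item[(1)] The rules of $R$.
\item[(2)] $s_es_{\be}\to\epsilon$, for each edge $e$.
\item[(3)] $s_eu\to ws_ev$, for each edge $e$ and each $u\to v$ in $P_e$. Here
$w\in X^*$ is a chosen word that represents $\phi_e([u][v]^{-1})$.
\end{itemize}
In (3) the element $[u][v]^{-1}$ lies in $G_e$, so the two sides are equal in
$\pi_1(\GG)$. These rules carry out the cascade.

Suppose that there is an infinite sequence of steps. No step increases the number
of letters $s_e$, and rule (2) decreases it. So, after discarding finitely many
steps, we may assume that (2) is never used. All words in the sequence then have
the form
\[
w_0\,s_{e_1}w_1\cdots s_{e_m}w_m\qquad(w_i\in X^*),
\]
with the same edges $e_1,\dots,e_m$. Let $\Rightarrow_0$ consist of the $R$-steps,
and for $i\ge1$ let $\Rightarrow_i$ consist of the $R$-steps and the
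$P_{e_i}$-steps. These relations are terminating. Rule (1) applies an $R$-step to
one of the $w_i$. Rule (3) applies a $P_{e_i}$-step to some $w_i$ with $i\ge1$, and
appends a word to $w_{i-1}$. In both cases we have a move at $i$, and this
contradicts Lemma~\ref{lem:term}.

A word of the displayed form is irreducible exactly when $w_0$ is irreducible for
$R$, each $w_i$ with $i\ge1$ is $(R,P_{e_i})$-irreducible, and $w_i\ne\epsilon$
whenever $1\le i<m$ and $e_{i+1}=\be_i$. Use the transversals provided by the
systems $P_e$. Then these words correspond bijectively to the expressions
\eqref{eq:hnn}, and so they represent distinct elements.
\end{proof}

\begin{remark}
Rule (3) relies on the letter $s_e$ to mark the place where a prefix rule may be
used. For an edge of a maximal tree this letter is absent. The corresponding rule
would then apply anywhere in a word, and could be undone by a rule for $\be$. This
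is why Theorem~\ref{thm:hnn} is restricted to one vertex.
\end{remark}

\subsection{Amalgamated products}

When the edge group has finite index on one side, coset representatives can serve
as the markers.

\begin{theoremA}\label{thm:amalg}
Let $A$ have a finite complete rewriting system over which $(A,C)$ has a coset
system, and let $B$ be a group containing $C$. Suppose either that $|B:C|$ is
finite, or that $B$ is free and both $B$ and $C$ are finitely generated. Then
$A*_CB$ has a finite complete rewriting system.
\end{theoremA}

\begin{proof}
Let $X$, $R$ and $P$ be the given alphabet, rewriting system and coset system.

Suppose first that $|B:C|$ is finite. Adjoin to $X$ a set $T$ of letters, with one
representing each nontrivial coset of $C$ in $B$. Take the following rules.
\begin{itemize}
\item[(1)] The rules of $R$.
\item[(2)] $tt'\to wt''$, for all $t,t'\in T$. Here $t''\in T\cup\{\epsilon\}$ and
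$w\in X^*$ are chosen with $[w]\in C$ and $[t][t']=[w][t'']$.
\item[(3)] $tu\to wt'v$, for each $t\in T$ and each $u\to v$ in $P$. Here
$t'\in T$ and $w\in X^*$ are chosen with $[w]\in C$ and
$[t][u][v]^{-1}=[w][t']$.
\end{itemize}
The choice in (3) is possible because $[t][u][v]^{-1}\in B\setminus C$.

No step increases the number of letters from $T$, and rule (2) decreases it. So an
infinite sequence of steps would eventually consist of words
$w_0t_1w_1\cdots t_mw_m$, with $m$ fixed and $w_i\in X^*$, and would use only (1)
and (3). Let $\Rightarrow_0$ consist of the $R$-steps, and let $\Rightarrow_i$
consist of the $R$-steps and $P$-steps for $i\ge1$. The letters $t_i$ may change,
but every step is a move on $(w_0,\dots,w_m)$. This contradicts
Lemma~\ref{lem:term}. The irreducible words correspond bijectively to the
expressions \eqref{eq:amalg}, so the system is complete.

Now suppose that $B$ is free and that $B$ and $C$ are finitely generated. By
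Marshall Hall's theorem \cite[Chapter~I.3]{LS}, there is a subgroup of finite index
in $B$ of the form $C*D$. The group $D$ is free of finite rank, so free reduction
is a finite complete rewriting system for it. By Lemma~\ref{lem:freeprod}, the pair
$(A*D,C*D)$ has a coset system. Since
\[
A*_CB\cong(A*D)*_{C*D}B,
\]
the first case applies.
\end{proof}

Taking $A=C$ and using Lemma~\ref{lem:freeprod}(i), we recover the following known
fact.

\begin{corollary}\label{cor:fi}
If a subgroup of finite index in $G$ has a finite complete rewriting system, then
so does $G$.
\end{corollary}

\section{Coset systems in free-by-abelian groups}\label{sec:fba}

\subsection{Free groups}

\begin{lemma}\label{lem:free}
Let $F$ be a free group of finite rank, and let $X$ consist of a basis and its
inverses. If $H\le F$ is finitely generated, then $(F,H)$ has a coset system over
the free reduction rules in which every prefix rule decreases the shortlex order.
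\end{lemma}

\begin{proof}
Let $S$ be the set of shortlex least representatives of the cosets of $H$. Its
members are freely reduced, and it is closed under taking prefixes. So it defines a
maximal tree in the Schreier graph of $H$.

Let $P$ consist of the rules $sx\to v$, where $s,v\in S$ and $x\in X$, the word
$sx$ is freely reduced but not in $S$, and $H[sx]=H[v]$. These rules correspond to
the directed edges outside the tree. The Schreier graph has fundamental group $H$,
so their number is twice the rank of $H$.

Each rule, and each free reduction, decreases the shortlex order, so termination
holds. If a freely reduced word is not in $S$, then its shortest prefix outside $S$
is the left hand side of a rule. Hence every word that admits no step lies in $S$.
\end{proof}

\begin{corollary}\label{cor:free}
The following groups have finite complete rewriting systems.
\begin{itemize}
\item[(i)] An HNN extension of a finitely generated free group along finitely
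generated subgroups.
\item[(ii)] An amalgamated product of two finitely generated free groups over a
finitely generated subgroup.
\item[(iii)] A finitely presented group with a free normal subgroup, not
necessarily finitely generated, whose quotient is cyclic.
\item[(iv)] The fundamental group of a closed orientable surface of positive genus.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:free} and Theorems~\ref{thm:hnn}
and~\ref{thm:amalg}. In (iii), if the quotient is finite then we apply
Corollary~\ref{cor:fi}. Otherwise we use the theorem of Bieri and Strebel
\cite[Theorem~A]{BS}: a finitely presented group with an epimorphism to $\Z$ is an
HNN extension whose base and associated subgroups are finitely generated and lie in
the kernel. So (i) applies. For (iv), which is well known, cut along a
nonseparating simple closed curve and apply (i).
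\end{proof}

\subsection{Extensions of free groups by free abelian groups}

\begin{proposition}\label{prop:fba}
Let $\chi\colon N\to\Z^k$ be an epimorphism whose kernel $F$ is free of finite
rank. Then $N$ has a finite complete rewriting system $R$ with the following
property. If $H\le N$ is such that $H\cap F$ is finitely generated and $\chi(H)$
has finite index in $\Z^k$, then $(N,H)$ has a coset system over $R$.
\end{proposition}

\begin{proof}
Let $X$ consist of a basis of $F$ and its inverses. Choose $y_1,\dots,y_k\in N$
that map to a basis of $\Z^k$, and let
$Y=\{y_1,y_1^{-1},\dots,y_k,y_k^{-1}\}$, ordered as listed. Let $R$ consist of the
following rules over $X\cup Y$.
\begin{itemize}
\item[(a)] $zz^{-1}\to\epsilon$, for $z\in X\cup Y$.
\item[(b)] $xy\to yw$, for $x\in X$ and $y\in Y$, where $w\in X^*$ represents
$[y]^{-1}[x][y]$.
\item[(c)] $y'y\to yy'w$, for $y=y_i^{\pm1}$ and $y'=y_j^{\pm1}$ with $i<j$, where
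$w\in X^*$ represents $[yy']^{-1}[y'y]$.
\end{itemize}

Write an arbitrary word as $w_0z_1w_1\cdots z_mw_m$, with $z_i\in Y$ and
$w_i\in X^*$, and define its \emph{key} to be the tuple
\[
(z_1\cdots z_m,\ w_0,\ w_1,\ \dots,\ w_m).
\]
Compare keys lexicographically from the left, using the shortlex order in each
entry. Keys with the same first entry have the same length, so this is a
well-order.

Rule (c), and rule (a) with $z\in Y$, decrease the first entry of the key. Rule (a)
with $z\in X$ shortens one $w_i$. Rule (b) shortens one $w_i$ and otherwise changes
only $w_{i+1}$. So every $R$-step decreases the key. The irreducible words are
those of the form $y_1^{n_1}\cdots y_k^{n_k}w$ with $w\in X^*$ freely reduced, and
these represent distinct elements. Hence $R$ is complete.

Now let $H$ be as in the statement. Let $S\subset Y^*$ be the set of shortlex least
words representing the cosets of $\chi(H)$ in $\Z^k$. It is finite and closed under
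taking prefixes. For $r\in S$ put $H_r=[r]^{-1}(H\cap F)[r]$. This is a finitely
generated subgroup of $F$, and we let $P_r$ be the coset system for $(F,H_r)$ given
by Lemma~\ref{lem:free}. Let $P$ consist of the following prefix rules.
\begin{itemize}
\item[(d)] $ry\to r'w$, for $r\in S$ and $y\in Y$ with $ry\notin S$. Here $r'\in S$
represents the same coset of $\chi(H)$ as $ry$, and $w\in X^*$ is chosen with
$H[ry]=H[r'w]$.
\item[(e)] $ru\to rv$, for $r\in S$ and $u\to v$ in $P_r$.
\end{itemize}
The word $w$ in (d) exists because some $h\in H$ satisfies
$\chi(h[ry])=\chi([r'])$. The two sides of (e) represent the same coset of $H$
because $[r][u][v]^{-1}[r]^{-1}\in H\cap F$.

A step using (d) decreases the first entry of the key, since $r'$ precedes $ry$ in
the shortlex order. A step using (e) decreases $w_i$, where $i$ is the length of
$r$, and fixes all other entries. So the $R$-steps and $P$-steps together are
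terminating.

An $(R,P)$-irreducible word has the form $rw$, with $r\in Y^*$ and with $w\in X^*$
freely reduced. By (d) we have $r\in S$, and by (e) the word $w$ admits no
$P_r$-step. Suppose that two such words $rw$ and $r'w'$ represent the same coset of
$H$. Applying $\chi$ gives $r=r'$. Then $[r][w][w']^{-1}[r]^{-1}\in H\cap F$, so
$H_r[w]=H_r[w']$, and hence $w=w'$.
\end{proof}

\subsection{Absorbing a maximal tree}

\begin{proposition}\label{prop:tree}
Let $\GG$ be a graph of groups with maximal tree $\TT$, and let $N$ be the
fundamental group of its restriction to $\TT$. Suppose that there is an epimorphism
$\chi\colon N\to\Z^k$ such that
\begin{itemize}
\item[(i)] the kernel $F$ of $\chi$ is free of finite rank, and
\item[(ii)] for each edge $e\notin\TT$, the group $G_e\cap F$ is finitely generated
and $\chi(G_e)$ has finite index in $\Z^k$.
\end{itemize}
Then $\pi_1(\GG)$ has a finite complete rewriting system.
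\end{proposition}

\begin{proof}
As in Section~\ref{subsec:background}, regard $\pi_1(\GG)$ as the fundamental group
of a graph of groups with the single vertex group $N$.
Proposition~\ref{prop:fba} verifies the hypotheses of Theorem~\ref{thm:hnn}.
\end{proof}

The homomorphism $\chi$ is not required to extend to $\pi_1(\GG)$. It is this
freedom that lets us handle manifolds that do not virtually fibre.

\section{Rewriting systems for 3-manifold groups}\label{sec:3mfd}

\subsection{Graph manifolds}

We write $T^k$ for the $k$-torus.

\begin{theoremA}\label{thm:graphmfd}
Let $k\ge1$, and let $M$ be a connected manifold obtained from finitely many pieces
$\Sigma\times T^k$ by gluing some of their boundary tori in pairs. Suppose that
each $\Sigma$ is a compact connected orientable surface of positive genus with
nonempty boundary. Then $\pi_1(M)$ has a finite complete rewriting system.
\end{theoremA}

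\begin{proof}
In each surface $\Sigma$ choose a nonseparating simple closed curve $\gamma$, and
add $\gamma\times T^k$ to the family of gluing tori. The resulting decomposition
expresses $\pi_1(M)$ as $\pi_1(\GG)$, where $\GG$ has the following description.

The vertex groups are $G_v=F_v\times Z_v$. Here $Z_v\cong\Z^k$, and $F_v$ is the
fundamental group of a connected orientable surface $\Sigma_v$ with at least three
boundary circles. The edge groups are $G_e=\langle c_e\rangle\times Z_{\tau(e)}$,
where $c_e$ represents a boundary circle of $\Sigma_{\tau(e)}$. Distinct edges with
the same terminal vertex use distinct circles. Finally, there is a loop at every
vertex, coming from the curve $\gamma$.

Let $\TT$ be a maximal tree, and let $N$ be the fundamental group of the
restriction of $\GG$ to $\TT$. A tree contains no loops, so each $\Sigma_v$ has a
boundary circle that is not used by $\TT$. The classes of the circles that are used
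by $\TT$ are therefore part of a basis of $H_1(\Sigma_v;\Z)$. This gives the
following property.
\begin{itemize}
\item[$(*)$] A homomorphism $G_v\to\Z^k$ can be prescribed arbitrarily on $Z_v$ and
on the elements $c_e$ with $e\in\TT$ and $\tau(e)=v$.
\end{itemize}
We verify the hypotheses of Proposition~\ref{prop:tree} in three steps.

\medskip
\noindent\textbf{Step 1.} \emph{There is an epimorphism $\chi\colon N\to\Z^k$ that
is injective on every $Z_v$.}

Choose a root $v_0$ of $\TT$, and define $\chi$ on $Z_{v_0}$ to be an isomorphism
onto $\Z^k$. We work outwards from the root. Suppose that $\chi$ has been defined
and is injective on $Z_v$. If $v\ne v_0$, suppose also that it has been defined on
the subgroup of $G_v$ belonging to the edge from the parent of $v$.

Let $v'$ be a child of $v$, and let $e\in\TT$ be the edge from $v'$ to $v$. Let
$\lambda\colon G_e\to\Z$ be the composite of $\phi_e$ with the projection
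\[
G_{\be}=\langle c_{\be}\rangle\times Z_{v'}\longrightarrow
\langle c_{\be}\rangle\cong\Z .
\]
Then $\lambda$ is nonzero, and its kernel is $\phi_{\be}(Z_{v'})$. There is an
element $\zeta\in Z_v$ with $\lambda(\zeta)\ne\lambda(c_e)$. Indeed, if
$\lambda(c_e)\ne0$ then we take $\zeta=1$, and otherwise $\lambda$ is nonzero on
$Z_v$.

Define $\chi(c_e)=\chi(\zeta)$. Since
$G_e=\langle c_e\zeta^{-1}\rangle\times Z_v$, the kernel of $\chi$ on $G_e$ is
$\langle c_e\zeta^{-1}\rangle$. This meets $\ker\lambda$ trivially. So, if we define
$\chi$ on $G_{\be}$ as $\chi\circ\phi_{\be}$, then $\chi$ is injective on $Z_{v'}$.

Do this for every child of $v$, and extend $\chi$ to $G_v$ by $(*)$. The
homomorphisms obtained on the vertex groups agree across the edges of $\TT$, so they
define the required epimorphism.

\medskip
\noindent\textbf{Step 2.} \emph{The kernel $F$ of $\chi$ is free of finite rank.}

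Every vertex group and every edge group contains some $Z_v$, and so has an image of
finite index in $\Z^k$. Hence $F$ acts on the Bass--Serre tree of $N$ with finitely
many orbits of vertices and of edges.

Consider the vertex with stabiliser $G_v$. Since $F\cap Z_v$ is trivial, the
projection $G_v\to F_v$ maps $F\cap G_v$ isomorphically onto
\[
F_v'=\{f\in F_v:\chi(f)\in\chi(Z_v)\}.
\]
This subgroup has finite index in $F_v$, so it is the fundamental group of a finite
cover $\Sigma_v'$ of $\Sigma_v$.

The edges at this vertex correspond to the left cosets in
$G_v/G_e=F_v/\langle c_e\rangle$, for $e\in\TT$ with $\tau(e)=v$, and $G_v$ acts on
them through its projection to $F_v$. Their orbits under $F\cap G_v$ therefore
correspond bijectively to the boundary circles of $\Sigma_v'$ that lie over circles
used by $\TT$. The stabiliser of an edge is the fundamental group of the
corresponding circle. Since $F$ is normal in $N$, the same description holds at
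every vertex of the tree.

It follows that $F$ is the fundamental group of a compact connected surface, formed
from finitely many copies of the surfaces $\Sigma_v'$ by gluing boundary circles in
pairs. The circles that lie over circles not used by $\TT$ remain unglued. So the
surface has nonempty boundary, and $F$ is free of finite rank.

\medskip
\noindent\textbf{Step 3.} \emph{The edges outside $\TT$ satisfy condition (ii) of
Proposition~\ref{prop:tree}.}

The group $G_e$ is finitely generated abelian, so $G_e\cap F$ is finitely
generated. It contains $Z_{\tau(e)}$, so its image has finite index in $\Z^k$.

\medskip
The theorem now follows from Proposition~\ref{prop:tree}.
\end{proof}

\subsection{The general case}

We need the following results from 3-manifold topology. A general reference is
\cite{AFW}.

\begin{itemize}
\item[(M1)] A finitely generated 3-manifold group is the fundamental group of a
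compact 3-manifold, and so is finitely presented (Scott \cite{Scott}).

\item[(M2)] A finitely generated 3-manifold group of rational cohomological
dimension less than $3$ has a subgroup of finite index that is free-by-cyclic,
where the free kernel need not be finitely generated (Kielak and Linton
\cite[Theorem~1.1]{KLinton}).

\item[(M3)] Let $M$ be closed, orientable and irreducible, with infinite
fundamental group. Then $M$ is a non-geometric graph manifold, or it is finitely
covered by a circle bundle over a closed orientable surface of positive genus, or
it is finitely covered by a bundle over the circle whose fibre is such a surface.
This follows from geometrisation, together with \cite{Agol} when $M$ is hyperbolic
and \cite{PW} when $M$ is non-geometric with a hyperbolic piece.

\item[(M4)] A closed non-geometric graph manifold has a finite cover whose Seifert
pieces are products $\Sigma\times S^1$, with each $\Sigma$ orientable of genus at
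least $2$ (Kapovich and Leeb \cite[Lemma~2.1]{KLeeb}; see also \cite{LW}).
\end{itemize}

\begin{theoremA}\label{thm:3mfd}
Every finitely generated group that is the fundamental group of a 3-manifold has a
finite complete rewriting system.
\end{theoremA}

\begin{proof}
By (M1) we may assume that the manifold $M$ is compact, and by
Corollary~\ref{cor:fi} that it is orientable. Filling spherical boundary components
with balls does not change $\pi_1(M)$. By the prime decomposition theorem,
$\pi_1(M)$ is then a free product of finitely many groups, each of which is
infinite cyclic or is the fundamental group of a compact orientable irreducible
3-manifold. So, by Lemma~\ref{lem:freeprod}(ii), we may assume that $M$ is
irreducible. Finite groups are covered by Corollary~\ref{cor:fi}, so we may also
assume that $\pi_1(M)$ is infinite. Then $M$ is aspherical.

If $M$ has nonempty boundary, then it is homotopy equivalent to a 2-complex. So
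$\pi_1(M)$ has cohomological dimension at most $2$. The result follows from (M2),
Corollary~\ref{cor:free}(iii) and Corollary~\ref{cor:fi}.

If $M$ is closed, then we apply (M3). In the two bundle cases, a subgroup of finite
index in $\pi_1(M)$ has a normal subgroup such that, of the subgroup and the
quotient, one is $\Z$ and the other is a closed orientable surface group. The result
then follows from Corollary~\ref{cor:free}(iv), Theorem~\ref{thm:ext} and
Corollary~\ref{cor:fi}.

In the remaining case $M$ is a non-geometric graph manifold. By (M4), it has a
finite cover to which Theorem~\ref{thm:graphmfd} applies with $k=1$. A final
application of Corollary~\ref{cor:fi} completes the proof.
\end{proof}

\section{Further examples}\label{sec:misc}

Proposition~\ref{prop:tree} also applies to generalised Baumslag--Solitar groups of
any rank and to tubular groups. That a tubular group over a tree is free-by-cyclic
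was observed by Button \cite{Button}.

\begin{corollary}
Let $\GG$ be a finite graph of groups. Then $\pi_1(\GG)$ has a finite complete
rewriting system in each of the following cases.
\begin{itemize}
\item[(i)] For some $k\ge1$, all vertex and edge groups are isomorphic to $\Z^k$.
\item[(ii)] All vertex groups are isomorphic to $\Z^2$, and all edge groups to $\Z$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\TT$ and $N$ be as in Proposition~\ref{prop:tree}.

(i) Each edge group has finite index in its vertex group. So an embedding of one
vertex group in $\Q^k$ extends along $\TT$ to a homomorphism $\chi\colon N\to\Q^k$
that is injective on all vertex groups. Its image is finitely generated of rank $k$,
and so is isomorphic to $\Z^k$. Its kernel acts freely on the Bass--Serre tree of
$N$ with finitely many orbits, and is therefore free of finite rank. Each edge group
meets the kernel trivially and has an image of finite index.

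(ii) We construct $\chi\colon N\to\Q$, nonzero on all vertex and edge groups, by
working outwards along $\TT$. At the root, this requires us to avoid finitely many
lines in ${\rm Hom}(\Z^2,\Q)$. At a later vertex, $\chi$ is already defined and
nonzero on one cyclic subgroup. Its extensions to the vertex group form an affine
line that misses the origin, and each edge group at that vertex is killed by at most
one point of this line. So a suitable extension exists.

The image of $\chi$ is infinite cyclic. Its kernel acts on the Bass--Serre tree of
$N$ with finitely many orbits, trivial edge stabilisers and cyclic vertex
stabilisers. Hence the kernel is free of finite rank, and again each edge group meets
it trivially and has an image of finite index.

In both cases Proposition~\ref{prop:tree} applies.
\end{proof}

Our methods do not remove the restriction to one vertex from Theorem~\ref{thm:hnn}
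in general. In particular, they do not decide whether the fundamental group of every
finite graph of finitely generated free groups has a finite complete rewriting
system.

\begin{thebibliography}{99}

\bibitem{Agol}
I. Agol, The virtual Haken conjecture. With an appendix by I. Agol, D. Groves and
J. Manning. \emph{Doc. Math.} 18:1045--1087, 2013.

\bibitem{AFW}
M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}. European
Mathematical Society, 2015.

\bibitem{BS}
R. Bieri and R. Strebel, Almost finitely presented soluble groups.
\emph{Comment. Math. Helv.} 53:258--278, 1978.

\bibitem{BHS}
M. Brittenham, S. Hermiller and T. Susse, Geometry of the word problem for
3-manifold groups. \emph{J. Algebra} 499:111--150, 2018.

\bibitem{Button}
J.O. Button, Tubular free by cyclic groups act freely on CAT(0) cube complexes.
\emph{Canad. Math. Bull.} 60:54--62, 2017.

\bibitem{ECHLPT}
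D.B.A. Epstein, J.W. Cannon, D.F. Holt, S.V.F. Levy, M.S. Paterson and
W.P. Thurston, \emph{Word processing in groups}. Jones and Bartlett, 1992.

\bibitem{GS}
J.R.J. Groves and G.C. Smith, Soluble groups with a finite rewriting system.
\emph{Proc. Edinburgh Math. Soc.} 36:283--288, 1993.

\bibitem{HHRS}
S. Hermiller, D.F. Holt, S. Rees and T. Susse, Automaticity for graphs of groups.
arXiv preprint, 2019; revised 2020.

\bibitem{HMP}
S. Hermiller and C. Mart\'inez-P\'erez, HNN extensions and stackable groups.
\emph{Groups Geom. Dyn.} 12:1123--1158, 2018.

\bibitem{HS}
S. Hermiller and M. Shapiro, Rewriting systems and geometric three-manifolds.
\emph{Geom. Dedicata} 76:211--228, 1999.

\bibitem{Higgins}
P.J. Higgins, The fundamental groupoid of a graph of groups.
\emph{J. London Math. Soc. (2)} 13:145--149, 1976.

\bibitem{HoltHurt}
D.F. Holt and D. Hurt, Computing automatic coset systems and subgroup
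presentations. \emph{J. Symbolic Comput.} 27:1--19, 1999.

\bibitem{KLeeb}
M. Kapovich and B. Leeb, 3-manifold groups and nonpositive curvature.
\emph{Geom. Funct. Anal.} 8:841--852, 1998.

\bibitem{KLinton}
D. Kielak and M. Linton, Group rings of three-manifold groups.
\emph{Proc. Amer. Math. Soc.} 152:1939--1946, 2024.

\bibitem{LW}
J. Luecke and Y.-Q. Wu, Relative Euler number and finite covers of graph manifolds.
In \emph{Geometric topology (Athens, GA, 1993)}, 80--103. Amer. Math. Soc., 1997.

\bibitem{LS}
R.C. Lyndon and P.E. Schupp, \emph{Combinatorial group theory}. Springer, 1977.

\bibitem{PW}
P. Przytycki and D.T. Wise, Mixed 3-manifolds are virtually special.
\emph{J. Amer. Math. Soc.} 31:319--347, 2018.

\bibitem{Scott}
G.P. Scott, Compact submanifolds of 3-manifolds.
\emph{J. London Math. Soc. (2)} 7:246--250, 1973.

\bibitem{Serre}
J.-P. Serre, \emph{Trees}. Springer, 2003.

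\bibitem{Sims}
C.C. Sims, \emph{Computation with finitely presented groups}. Cambridge University
Press, 1994.

\bibitem{WY}
S. Wang and F. Yu, Graph manifolds with non-empty boundary are covered by surface
bundles. \emph{Math. Proc. Cambridge Philos. Soc.} 122:447--455, 1997.

\end{thebibliography}
\end{document}
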